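# Stability of Molecular Dynamics Simulations: How the Time Step Depends on System Size and Run Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-time stability of the Verlet algorithm is proved for large systems with singular pair forces, at arbitrary density and temperature. Runs are started from the Gibbs ensemble of an explicit "shadow energy". For $N$ Lennard-Jones particles, a run of $n$ steps is shown to be stable and stationary with high probability if the time step obeys $h\le c\,[\ln(nN)]^{-19/12}$. The standard estimates require $h$ to decrease as a power of $N$. For a smoothly truncated potential, a time step of order $[\ln (nN)]^{-7/12}[\ln(n/h)]^{-\gamma}$ suffices, where $\gamma>1$ describes the truncation. The exponent $7/12$ is optimal: for $h\ge C(\ln N)^{-7/12}$, a single step from equilibrium raises the energy above $N^2$. Consequences for the sampling of the temperature and of Green-Kubo correlation functions are derived.

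## 1 Introduction: Why Does a Long Run Stay in Equilibrium?

### 1.1 The Verlet Algorithm and the Choice of the Time Step

Molecular Dynamics (MD) obtains static and transport properties as averages along a numerical trajectory. In the procedure described by Binder, Horbach, Kob, Paul and Varnik [1], the equations of motion are integrated with the Verlet algorithm [2], the time step $h$ being a small fraction of a typical collision time. The temperature is read off from the kinetic energy, and transport coefficients follow from Green-Kubo integrals.

All this presupposes that the run neither explodes nor heats up. Ref. [1] makes this plausible from the structure of the algorithm in phase space, but gives no bound. The difficulty is that energetic collisions are shorter than typical ones. With enough particles and enough steps, some collision will be too short for the chosen $h$.

### 1.2 Limitations of the Known Estimates

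The standard rigorous explanation is backward error analysis, due to Benettin and Giorgilli [3], Hairer and Lubich [4] and Reich [5]. For analytic forces, a modified energy is nearly conserved for $\exp[c/(h\omega)]$ steps, provided the trajectory stays in a region where all rates of change are bounded by $\omega$. If only the total energy is used to confine the trajectory, one must allow an energy of order $N$ in a single collision. For an $r^{-12}$ repulsion this gives $\omega\propto N^{7/12}$, and hence the condition $h\lesssim N^{-7/12}/\ln n$.

Heating bounds independent of $N$ are known for driven lattice systems with bounded local energies [6,7]. A logarithmic dependence on the dimension has recently been proved for thermostated leapfrog samplers [8]. That work assumes a strongly convex potential with bounded Hessian, which excludes fluids. We know of no corresponding result for singular pair forces.

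### 1.3 What Can Be Proved for Thermal Initial States

Here the power of $N$ is replaced by a power of $\ln N$, for all initial states outside a set of small probability. For finite-range forces the optimal power is determined.

The exponents can be anticipated by a heuristic argument of the Landau-Teller type [9]. The hardest collision in a thermal run has an energy $\Lambda\sim\ln(nN)$ and a duration $\Lambda^{-7/12}$. Resolving it requires $h\lesssim\Lambda^{-7/12}$. Making its error $\exp[-c/(h\Lambda^{7/12})]$ smaller than $1/(nN)$ requires $h\lesssim\Lambda^{-19/12}$. However, this argument assumes that the run remains thermal, which is what has to be proved.

Several ingredients of the proof have precedents. Shadow energies built from trajectory data go back to Skeel and Hardy [10], see also [11,12], and their Gibbs ensembles appear in [13,14]. Invariant measures were used to exclude rare excursions by Lanford [15] and Bourgain [16], and modified energies were used for almost invariant measures by Tzvetkov [17]. The new steps are a bound on how the shadow energy responds to the removal of one particle (Sec. 2), a way of transporting the ensemble that tolerates an extensive energy error (Sec. 3), and the matching instability (Sec. 4).

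## 2 A Shadow Energy with Size-Independent Error Bounds

### 2.1 The Model and Its Scales

We take $N\ge2$ particles of unit mass in a periodic cube of volume $V\ge1$, at fixed density $\rho=N/V$ and temperature $T=1/\beta$. A state is $x=(q,p)$, with

$$H=\tfrac12|p|^2+\mathcal U(q),\qquad \mathcal U=\sum_{i<j}U(q_i-q_j),\qquad F=-\nabla\mathcal U .$$

Sums over $j\neq i$ include all periodic images. The potential $U$ is even and smooth away from the origin. With $r=|z|$, and constants $A\ge1$, $\kappa>6$, $\gamma\ge1$, we assume

$$|\nabla^lU(z)|\le A^{l+1}(l!)^\gamma r^{-l}\varphi(r)\quad(l\ge0),\qquad \varphi(r)=r^{-\kappa}+r^{-4}, \tag{1}$$

$$U(z)\ge r^{-\kappa}/A\qquad(r\le1/A). \tag{2}$$

The Lennard-Jones potential has $\kappa=12$ and $\gamma=1$. We speak of *finite range* if $U=0$ for $r\ge R$. A suitable switching function achieves this for any prescribed $\gamma>1$. Positive constants $c,C$ may change from line to line and depend only on $A,\kappa,\gamma,\rho,\beta$ and, where relevant, $R$.

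The velocity Verlet map $\Phi$,

$$q'=q+hp+\tfrac12h^2F(q),\qquad p'=p+\tfrac12h\,[F(q)+F(q')],$$

is a product of shears and preserves phase space volume. We write $x(k),q(k),F(k),\mathcal U(k)$ for the values after $k$ steps, following displacements without folding them back into the box. The half-step velocities $u(k)=[q(k+1)-q(k)]/h$ obey $u(k)-u(k-1)=hF(k)$ and $u(0)=p+hF(0)/2$.

An energy $\Lambda$ defines a length, a velocity and a frequency,

$$a=\Lambda^{-1/\kappa},\qquad v=\Lambda^{1/2},\qquad \omega=v/a=\Lambda^{\alpha},\qquad \alpha=\tfrac12+\tfrac1\kappa .$$

Let $G$ be the set of states with all $|p_i|\le v$ and all distances $r_{ij}\ge a$. Let $G'\subset G$ be the set with all $|p_i|\le v/2$ and all $r_{ij}\ge2a$. In Secs. 2 and 3 we fix an integer $m\ge1$ and assume

$$\Lambda\ge C_0,\qquad m^\gamma h\omega\le c_0 , \tag{3}$$

with $C_0$ sufficiently large and $c_0$ sufficiently small. Then $\Lambda\le h^{-2}$, and the numbers

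$$\theta=mh\omega,\qquad \varepsilon=m(h\omega)^2$$

are small.

We need a packing estimate. If points have mutual distances at least $s$, a ball of radius $r\ge s$ contains at most $(3r/s)^3$ of them. Let $r_j$ be their distances from any given point. Summation over dyadic shells gives

$$\sum_{r_j\ge s'}\varphi(r_j)\le C\,s^{-3}\,s'^{\,3-\kappa}\qquad(s\le s'\le1). \tag{4}$$

A first consequence is the classical stability bound [18]. Apply Eqs. (2) and (4) to the potential $U-\varphi/(4A)$ and to a particle of the closest pair, whose distance is $s$. Its interaction energy is at least $s^{-\kappa}/(2A)-Cs^{-3}$ if $s<1/A$, and at least $-C$ otherwise. In both cases it is bounded below by a constant. Removing this particle and repeating the argument, we find a constant $B$ such that

$$\hat H:=H+BN\ge N+cM,\qquad M:=|p|^2+\sum_{i}\sum_{j\ne i}\varphi(r_{ij}). \tag{5}$$

Next let $x\in G$, and consider the convex set of configurations in which every particle has moved by at most $a/4$. Distances change there by at most a factor of two. Hence Eqs. (1) and (4) give, for each $i$,

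$$\sum_j|\nabla U(q_i-q_j)|\le Cv\omega,\qquad \sum_j|\nabla^2U(q_i-q_j)|\le C\omega^2 . \tag{6}$$

Thus $F$ has Lipschitz constant $C\omega^2$ on this set, both in the Euclidean norm and in the norm $\|f\|_1=\sum_i|f_i|$.

Summing the Verlet recursion yields

$$q(k)=q+khp+h^2\sum_{|j|<|k|}w_{kj}F(j),\qquad w_{kj}\ge0,\quad\sum_jw_{kj}=\tfrac12k^2 . \tag{7}$$

By induction, for $|k|\le m$,

$$|q_i(k)-q_i|\le2|k|hv\le a/4,\qquad |u_i(k)-p_i|\le C(|k|+1)\,hv\omega\le v/2 . \tag{8}$$

In particular, both $\Phi$ and $\Phi^{-1}$ map $G'$ into $G$. All estimates of this section also hold for any subset of the particles, evolved on its own in the same box.

### 2.2 Construction of the Shadow Energy

The central difference formula

$$\mathcal Df=\sum_{k=1}^mg_k\,[f(k)-f(-k)],\qquad g_k=\frac{(-1)^{k+1}(m!)^2}{k\,(m-k)!\,(m+k)!},$$

gives $f'(0)$ exactly for polynomials of degree at most $2m$. The $g_k$ alternate in sign and decrease in modulus, and

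$$k|g_k|=\prod_{j=1}^k\Big(1-\frac k{m+j}\Big)\le e^{-k^2/2m}.$$

The numbers $b_l=\sum_{k>l}g_k$, with $0\le l<m$, therefore satisfy $|b_l|\le|g_{l+1}|$ and

$$\sum_lb_l=\tfrac12,\qquad \sum_l(l+1)|b_l|\le m,\qquad \sum_l(l+1)^2|b_l|\le Cm . \tag{9}$$

We define the shadow energy by

$$\tilde H(x)=\sum_{l=0}^{m-1}b_l\,[\,\mathcal U(l)+\mathcal U(-l-1)+K_l\,], \tag{10}$$

$$K_l=\sum_{j=0}^lu(-1-j)\cdot u(l-1-j)-\sum_{j=1}^lu(-1-j)\cdot u(l-j).$$

When time is advanced by one step, both sums in $K_l$ telescope, and $K_l$ changes by

$$[u(0)-u(-1)]\cdot[u(l)+u(-l-1)]=hF(0)\cdot[u(l)+u(-l-1)].$$

Since $\mathcal Df=\sum_lb_l[f(l+1)-f(l)+f(-l)-f(-l-1)]$, we obtain the exact identity

$$\Delta(x):=\tilde H(\Phi x)-\tilde H(x)=\mathcal D\,\mathcal U+F(0)\cdot\mathcal Dq . \tag{11}$$

The energy error per step is thus the amount by which $\mathcal D$ violates the chain rule.

### 2.3 Comparison with the True Energy

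Write $W=\tilde H-H=\sum_lb_lW_l$, where

$$W_l=[\mathcal U(l)+\mathcal U(-l-1)-2\,\mathcal U(0)]+[u(-1)\cdot u(l-1)-|p|^2]-h\sum_{j=1}^lu(-1-j)\cdot F(l-j). \tag{12}$$

We first bound the size of $W$ on $G$. We have both $|F_i(k)|\le Cv\omega$ and $|F_i(k)|\le Ca^{-1}\sum_j\varphi(r_{ij})$. Multiplying these bounds and summing over $i$ gives $|F(k)|\le C\omega\sqrt M$. It follows that

$$|u(k)-p|\le C(|k|+1)h\omega\sqrt M,\qquad |q(k)-q|\le C|k|h\sqrt M,\qquad |F(k)-F(0)|\le C|k|h\omega^2\sqrt M .$$

Up to errors bounded by $C(l+1)^2(h\omega)^2M$, the three terms of Eq. (12) are therefore equal to $hF(0)\cdot p$ multiplied by $1$, $l-1$ and $-l$, respectively. These contributions cancel, and Eqs. (5) and (9) give

$$|W|\le C\varepsilon\hat H\qquad\text{on }G. \tag{13}$$

We also need the dependence of $W$ on a single particle. For a function $Y$ on $G$, let $\operatorname{osc}Y$ be the supremum of $|Y(x)-Y(\tilde x)|$ over all $x,\tilde x\in G$ that differ in the state of one particle only.

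Delete particle $i$ from $x\in G$ and denote the resulting trajectory by primes. Let $\|\cdot\|_1$ refer to the remaining particles. Eqs. (6) and (7) give

$$\|F(k)-F'(k)\|_1\le Cv\omega+C\omega^2\|q(k)-q'(k)\|_1,$$

$$\|q(k)-q'(k)\|_1\le\tfrac12k^2h^2\max_{|j|<|k|}\|F(j)-F'(j)\|_1 .$$

Since $\theta$ is small, induction shows that the forces, velocities and positions differ in this norm by at most $Cv\omega$, $C(|k|+1)hv\omega$ and $Ck^2h^2v\omega$, respectively.

We insert this into Eq. (12), recalling that individual velocities are at most $2v$ and individual forces at most $Cv\omega$. The terms belonging to the remaining particles change by at most $C\Lambda(l+1)h\omega$. The terms belonging to particle $i$, including the increments of its pair energies, obey the same bound by Eqs. (6) and (8). By Eq. (9), the deletion changes $W$ by at most $C\theta\Lambda$. Deleting the particle and reinserting it elsewhere, we find

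$$\operatorname{osc}W\le C\theta\Lambda , \tag{14}$$

independently of $N$.

### 2.4 The Error per Step

For $x\in G$, Eq. (11) is a sum over pairs,

$$\Delta=\sum_id_i,\qquad d_i=\tfrac12\sum_jd_{ij},\qquad d_{ij}=\mathcal D\,U(z)-\nabla U(z(0))\cdot\mathcal Dz ,$$

where $z(k)=q_i(k)-q_j(k)$. We keep $x$ fixed and replace $h$ by a variable step $s\in[0,h]$.

First, $d_{ij}=O(s^{2m+1})$ as $s\to0$. To see this, note that the Taylor coefficient of $s^l$ in $q(k)$ is a polynomial in $k$ of degree at most $l$. This follows by induction from $q(k+1)-2q(k)+q(k-1)=s^2F(k)$, because the property survives composition with smooth functions and a double summation raises the degree by two. Through order $s^{2m}$, the operator $\mathcal D$ therefore acts on $z$ and on $U(z)$ as the exact derivative with respect to $k$, for which the chain rule holds.

To bound the remainder, we use at each $s\in[0,h]$ the seminorm

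$$[\![f]\!]=\sum_{l=0}^{2m+1}\frac{\tau^l}{l!}\,|f^{(l)}(s)|,\qquad \tau=\frac{c_1}{m^\gamma\omega}.$$

The small constant $c_1$ is fixed below, and we take $c_0\le c_1/e$, so that $h\le\tau/e$. The seminorm is submultiplicative. For any constant vector $f_0$, Faà di Bruno's formula gives

$$[\![g(f)]\!]\le\sum_{l=0}^{2m+1}\frac{|\nabla^lg(f(s))|}{l!}\,[\![f-f_0]\!]^l . \tag{15}$$

We claim that for all $i$ and $|k|\le m$,

$$[\![q_i(k)-q_i]\!]\le\lambda:=\frac a{8A(4m)^{\gamma-1}} . \tag{16}$$

Suppose this holds at step $k$, and put $r=|z(0)|\ge a$. We use Eqs. (1) and (15), together with $[(l+1)!]^{\gamma-1}\le(4m)^{(\gamma-1)l}$ for $l\le2m+1$. This yields

$$[\![\nabla U(z(k))]\!]\le\frac{C\varphi(r)}r\sum_l(l+1)2^{-l},\qquad [\![U(z(k))]\!]\le C\varphi(r).$$

Hence $[\![F_i(k)]\!]\le Cv\omega$ by Eq. (4). Since $[\![s]\!]\le2\tau$, Eq. (7) bounds the left side of Eq. (16) at the next step by $2m\tau v+Cm^2\tau^2v\omega$. This is at most $\lambda$ for small $c_1$, which proves the claim.

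Consequently $[\![d_{ij}]\!]\le Cm\varphi(r)$ for all $s\in[0,h]$. Taylor's theorem now gives $|d_{ij}|\le Cm\varphi(r)(h/\tau)^{2m+1}$ at $s=h$. Summing over $j$, we arrive at

$$|d_i|\le C\Lambda e^{-m}\qquad\text{on }G. \tag{17}$$

For finite range, Eq. (8) shows that only particles initially closer than $R+1$ interact during these steps. Therefore $d_i$ is unchanged if all particles farther than $D=(m+1)(R+1)$ from particle $i$ are deleted. For infinite range we put $D=\infty$.

## 3 Statistical Mechanics of a Long Run

### 3.1 The Probability of Hard Collisions

Let $\mu=Z^{-1}e^{-\beta H}dx$ be the canonical ensemble, with averages $\langle\cdots\rangle$. For a bounded function $Y$, let $\mu_Y$ be the probability distribution on $G$ proportional to $e^{-\beta(H+Y)}$. We call $\tilde\mu=\mu_W$ the *shadow ensemble*.

Choose $r_0\le1/A$ with $\frac{4\pi}3r_0^3\rho\le\frac12$. In any configuration, at least half of the box is at distance $r_0$ or more from all particles. The integral of $\sum_j|U(z-q_j)|$ over this part of the box is at most $CN$. By Markov's inequality, this sum is at most $C$ on a subset of volume at least $V/4$. We call the points of this subset *holes*.

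Inserting the particles one by one into holes gives $Z\ge(cV)^N$. Eq. (5) gives $\int e^{-\beta H/2}dx\le(CV)^N$. Thus $\langle e^{\beta\hat H/2}\rangle\le e^{CN}$, and by Jensen's inequality

$$\langle\hat H\rangle\le CN,\qquad \langle e^{t\hat H}\rangle\le e^{CtN}\quad(0\le t\le\beta/2). \tag{18}$$

Now consider the distribution of particle $i$ under $\mu_Y$, with all other particles held fixed. The holes show that its normalization integral is at least $cVe^{-\beta\sup Y}$, the supremum being taken over the states of particle $i$.

By Eqs. (2) and (4), its interaction energy on $G$ is at least $-Ca^{-3}$. If it has a neighbor closer than $2a$, this energy is at least $2^{-\kappa}\Lambda/A-Ca^{-3}$. If $|p_i|>v/2$, then $p_i^2/2\ge p_i^2/4+\Lambda/16$. The conditional probability of either event is therefore at most

$$C\exp\big(-c\Lambda+Ca^{-3}+\beta\operatorname{osc}Y\big).$$

Since $a^{-3}=\Lambda^{3/\kappa}\ll\Lambda$, there are constants $c_2,c_3>0$ such that

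$$\operatorname{osc}Y\le c_2\Lambda\quad\Longrightarrow\quad\mu_Y(G\setminus G')\le P_\Lambda:=Ne^{-c_3\Lambda}. \tag{19}$$

The same argument applies to $\mu$. If the smallest distance is $s<a$, a particle of the closest pair has interaction energy at least $s^{-\kappa}/A-Cs^{-3}\ge\Lambda/(2A)$. Comparing with the holes and using the Maxwell distribution of the momenta, we get, after decreasing $c_3$ if necessary,

$$\mu(G)\ge1-P_\Lambda . \tag{20}$$

### 3.2 Transport of the Ensemble

We consider a run of $n\ge1$ steps and accept a failure probability $0<\delta\le\frac12$. In addition to Eq. (3) we require

$$\Lambda\ge C_0\ln\frac{nN}\delta,\qquad m\ge\begin{cases}C_0\ln(n/h)&\text{for finite range,}\\ C_0\ln(nN/h)&\text{otherwise.}\end{cases} \tag{21}$$

For finite range the total error $\Delta$ may be much larger than $T$, so $\tilde\mu$ need not be close to invariant. We therefore include the accumulated error in the statistical weight, and show that it depends only weakly on each single particle.

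Two definitions must first be extended to arbitrary states $y$.

* Take the subsystem of particles within distance $D$ of particle $i$. If it obeys the constraints defining $G$, let $d_i^*(y)$ be the value of $d_i$ for this subsystem. Otherwise put $d_i^*(y)=0$. Then $\Delta^*=\sum_id_i^*$ equals $\Delta$ on $G$, and $d_i^*$ obeys Eq. (17) everywhere.
* Let $\Psi$ be the backward Verlet step, modified so that a particle whose displacement would exceed $1$ is not displaced. Forces between coinciding particles are set to zero. Then $\Psi=\Phi^{-1}$ on $G$. We do not need $\Psi$ to preserve volume.

For $0\le k\le n$ we set

$$S_k(y)=\sum_{j=1}^k\Delta^*(\Psi^jy),\qquad w_k=e^{-\beta(\tilde H-S_k)},\qquad Z_k=\int_Gw_k\,dy .$$

Eqs. (17) and (21), with $\Lambda\le h^{-2}$, imply

$$|S_k|\le CnN\Lambda e^{-m}\le\varepsilon N . \tag{22}$$

For infinite range, the first of these inequalities already gives $\operatorname{osc}S_k\le1$.

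For finite range, let $y$ and $\tilde y$ differ in one particle, located at $z$ and $\tilde z$ respectively. Under $\Psi$ a particle moves by at most $1$, and its new state depends only on particles within distance $2R+2$. After $j$ steps, all particles whose states differ thus lie within distance $j(2R+3)$ of $z$ or $\tilde z$. The values of $d_i^*$ can differ only within a further distance $D$.

A particle with $d_i^*\ne0$ has no neighbor closer than $a$. So at most $C[(n+m)/a]^3$ terms of $\Delta^*$ differ at each step, whether or not the two backward trajectories stay in $G$. Hence

$$\operatorname{osc}S_k\le Cn\,(n+m)^3a^{-3}\Lambda\,e^{-m}\le1 , \tag{23}$$

where we used $a^{-3}\Lambda\le h^{-4}$ and Eq. (21).

In both cases, Eq. (14) shows that Eq. (19) applies to $Y=W-S_k$. This gives

$$\int_{G\setminus G'}w_k\,dy\le P_\Lambda Z_k . \tag{24}$$

If $x$ and $\Phi x$ both lie in $G$, then $S_k(\Phi x)=\Delta(x)+S_{k-1}(x)$, and therefore

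$$w_k(\Phi x)=w_{k-1}(x). \tag{25}$$

Since $\Phi$ preserves volume and $\Phi^{-1}G'\subset G$, it follows that

$$(1-P_\Lambda)Z_k\le\int_{G'}w_k\,dy=\int_{\Phi^{-1}G'}w_{k-1}\,dx\le Z_{k-1}. \tag{26}$$

The normalization thus hardly grows, even when $S_k$ is extensive.

### 3.3 Stability and Sampling

Draw $x(0)$ from $\tilde\mu=w_0/Z_0$. Call the run *stable* if $x(0),\dots,x(n)\in G'$.

If the first exit from $G'$ occurs at step $k$, then $x(0),\dots,x(k)\in G$, and $w_0(x(0))=w_k(x(k))$ by Eq. (25). We change variables from $x(0)$ to $x(k)$. By Eqs. (24) and (26), the probability of this event is at most $P_\Lambda Z_k/Z_0\le P_\Lambda(1-P_\Lambda)^{-n}$. Eq. (21) gives $P_\Lambda\le\delta/(4n)$, so the sum over $k$ is at most $\delta$.

For a stable run, $\tilde H(x(k))-\tilde H(x(0))=S_k(x(k))$. Eqs. (13) and (22) then give

$$|H(x(k))-H(x(0))|\le C\varepsilon\,[\hat H(x(0))+\hat H(x(k))].$$

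Because $\varepsilon$ is small, $\hat H(x(k))$ can be eliminated from the right side.

Finally, let $E$ be any measurable set of states. The same change of variables, with Eqs. (13) and (22), bounds the probability of a stable run with $x(k)\in E$ by

$$\frac1{Z_0}\int_{E\cap G}w_k\,dy\le\frac Z{Z_0}\,\big\langle1_E\,e^{C\varepsilon\hat H}\big\rangle . \tag{27}$$

Jensen's inequality and Eqs. (13), (18), (20) give $Z_0/Z\ge\frac12e^{-C\varepsilon N}$. The remaining average is estimated by the Cauchy-Schwarz inequality and Eq. (18). We have proved:

**Result 1.** *Assume Eqs. (1)–(3) and (21), and draw $x(0)$ from the shadow ensemble. Then the run is stable with probability at least $1-\delta$. Every stable run obeys*

$$|H(x(k))-H(x(0))|\le C\varepsilon\,[H(x(0))+BN]\qquad(k\le n). \tag{28}$$

*For every measurable set $E$ and every $k\le n$,*

$$\operatorname{Prob}\{\text{stable},\ x(k)\in E\}\le2\,e^{C\varepsilon N}\mu(E)^{1/2}. \tag{29}$$

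The constants are independent of $N$, $n$ and $h$. No assumption on the thermodynamic phase or on ergodicity has been made.

The run is also stationary if $m\ge C_0\ln[nN/(h\delta)]$. In that case $\beta|S_k|\le\delta$, and the left side of Eq. (27) is at most $e^\delta\tilde\mu(E)$. Adding the failure probability and applying the bound to $E$ and to its complement, we obtain

$$|\operatorname{Prob}\{x(k)\in E\}-\tilde\mu(E)|\le3\delta\qquad(k\le n). \tag{30}$$

One may also start from the canonical ensemble. By Eqs. (13) and (18),

$$\int_G(d\mu/d\tilde\mu)^2\,d\tilde\mu=\langle1_Ge^{-\beta W}\rangle\langle1_Ge^{\beta W}\rangle\le e^{C\varepsilon N}.$$

By Eq. (20) and the Cauchy-Schwarz inequality, the failure probability is then at most $\delta+e^{C\varepsilon N}\sqrt\delta$. This is useful as long as $\varepsilon N\ll\ln(1/\delta)$.

## 4 Breakdown of the Algorithm at Larger Time Steps

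Rare events are known to make the moments of explicit stochastic schemes diverge [19], also for forces of Lennard-Jones type [20]. We now show that in a large system such an event becomes almost certain, and we locate the threshold.

Fix $C_1\ge1$; constants in this section may depend on it. We consider any ensemble $\mu_Y$ and any time step with

$$\ln N\le\Lambda\le C_1\ln N,\qquad \operatorname{osc}Y\le\eta\ln N,\qquad C_2(\ln N)^{-\alpha}\le h\le h_0 . \tag{31}$$

Here $\eta$ and $h_0$ are small, $C_2$ is large, and $N\to\infty$. Put

$$\ell=h^{2/(\kappa+2)},\qquad \xi=\ell/a,\qquad \zeta=\tfrac14(1-6/\kappa)>0 .$$

Then $\ell^{-\kappa}\le C_2^{-1/\alpha}\ln N$, and $\xi^\kappa\ge C_2^{1/\alpha}$ is large. We choose $h_0\le1$ so that $4\ell<r_0$.

Call $(i,j)$ an *isolated pair* if $\ell\le r_{ij}\le2\ell$ and no third particle lies within $2\ell$ of either member. Such pairs are disjoint. Let $X$ be their number. We first show that $X$ is large.

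Hold all particles except $i$ and $j$ fixed. Then $Y$ varies by at most $3\operatorname{osc}Y$, since one can move $i$ out of the way, move $j$, and move $i$ again. Apart from the factor containing $Y$, the conditional normalization integral is at most $CV^2e^{Ca^{-3}}$.

We obtain an isolated pair by placing $i$ in a hole and $j$ at a distance between $\ell$ and $2\ell$ from it, with both momenta in the unit ball. This costs an energy of at most $C(\ell^{-\kappa}+a^{-3})$. The conditional probability that $(i,j)$ is isolated is therefore at least

$$\frac{c\,\ell^3}V\exp[-C(\ell^{-\kappa}+a^{-3}+\operatorname{osc}Y)]\ge N^{-1-\zeta}. \tag{32}$$

Moving two particles increases $X$ by at most a constant $K$. Indeed, a new isolated pair either contains a moved particle or has a member within $2\ell$ of a vacated position, and members of isolated pairs have mutual distances at least $\ell$.

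Put $J=N^{1-2\zeta}$. Let $E_{ij}$ be the event that some placement of $i$ and $j$ gives $X\le J$. It depends only on the other particles, and $\{X\le J\}\subset E_{ij}\subset\{X\le J+K\}$. Hence

$$J+K\ge\sum_{i<j}\mu_Y\{(i,j)\text{ isolated},\,E_{ij}\}\ge\tfrac12N(N-1)\,N^{-1-\zeta}\,\mu_Y\{X\le J\}.$$

Thus $X>J$, except with probability $CN^{-\zeta}$.

Now fix positions with $X>J$. By Eq. (4), the force on a member of an isolated pair is at most $C\xi^3\ell^{-\kappa-1}$. After one step, the separation vector of the pair is

$$q_i-q_j+h(p_i-p_j)+\tfrac12h^2(F_i-F_j).$$

It is shorter than $r_*=c_4N^{-2/\kappa}$ whenever $p_i-p_j$ lies in a certain ball of radius $r_*$. The center of this ball has modulus at most

$$2\ell/h+Ch\,\xi^3\ell^{-\kappa-1}\le Cv\,\xi^{3-\kappa/2}.$$

Since $\kappa>6$ and $\xi$ is large, these momenta are allowed in $G$ if $|p_j|\le1$. Given all other momenta, such a near-coincidence therefore has probability at least

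$$c\,r_*^3\exp[-C(\Lambda\xi^{6-\kappa}+\operatorname{osc}Y)]\ge N^{-6/\kappa-\zeta}.$$

The pairs are disjoint, so the probability that it occurs for none of them is at most $\exp(-JN^{-6/\kappa-\zeta})=\exp(-N^\zeta)$. If it does occur, Eq. (5) gives $H(\Phi x)\ge cr_*^{-\kappa}-BN\ge N^2$ for small $c_4$.

The canonical ensemble is covered by taking $Y=0$ and $\Lambda$ a large multiple of $\ln N$, and using Eq. (20). We have proved:

**Result 2.** *Assume Eqs. (1), (2) and (31). For large $N$, a single Verlet step from $\mu_Y$ gives $H\ge N^2$ with probability at least $1-CN^{-\zeta}$. The same holds for the canonical ensemble.*

## 5 Application to the Lennard-Jones Fluid

For the full Lennard-Jones potential, $\alpha=7/12$ and $\gamma=1$. For small $h$ we take $\Lambda=m=\lceil c'h^{-12/19}\rceil$ with a small constant $c'$. Result 1 and Eq. (30) then hold whenever

$$\frac{nN}\delta\le\exp\big(c\,h^{-12/19}\big). \tag{33}$$

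Both the particle number and the run length may thus be exponentially large in a power of $1/h$, with $\varepsilon\le Ch^{12/19}$. If $n$, $N$ and $1/\delta$ are bounded by powers of $1/h$, one can instead take $\Lambda$ and $m$ of order $\ln(1/h)$. Then $\varepsilon=O(h^2\ln^{13/6}(1/h))$, which is the usual second-order accuracy up to a logarithm.

For the smoothly truncated potential, Eqs. (3) and (21) reduce to

$$h\,\Big(\ln\frac{nN}\delta\Big)^{7/12}\Big(\ln\frac nh\Big)^\gamma\le c\qquad(h\le c_0). \tag{34}$$

Consider a fixed physical duration $nh$, and put $\delta=1/N$. Results 1 and 2 then give

$$\text{stability for }h=\frac c{(\ln N)^{7/12}(\ln\ln N)^\gamma},\qquad \text{breakdown for }\frac C{(\ln N)^{7/12}}\le h\le h_0 . \tag{35}$$

Both statements concern the same class of initial ensembles. In the stable case $\Lambda$ is of order $\ln N$ and $m$ is of order $\ln\ln N$. Eq. (14) then gives $\operatorname{osc}W\le Cm^{1-\gamma}\ln N=o(\ln N)$, so the shadow ensemble satisfies the first two conditions of Eq. (31). Within this class, the largest stable time step is $(\ln N)^{-7/12+o(1)}$.

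Eq. (29) carries exponential concentration bounds of the canonical ensemble over to the whole run. An example is the kinetic temperature $\mathcal T=|p|^2/(3N)$ used in [1]. The Maxwell distribution gives $\mu\{|\mathcal T/T-1|>s\}\le2e^{-cNs^2}$ for $s\le1$. Summing Eq. (29) over $k$, we find that with probability at least $1-2\delta$,

$$\max_{k\le n}\Big|\frac{\mathcal T(k)}T-1\Big|\le C\Big(\varepsilon+\frac{\ln(n/\delta)}N\Big)^{1/2}, \tag{36}$$

provided the right side is at most $1$. No velocity rescaling is needed to maintain the temperature to this accuracy.

Eq. (30) justifies averaging over time origins in the Green-Kubo formulas. For the viscosity, the integrand at a lag of $l$ steps is the mean of $\sigma_{xy}(k)\sigma_{xy}(k+l)/(VT)$. The extensive shear stress obeys $|\sigma_{xy}|\le CM\le CN\Lambda$ on $G$. We set it to zero outside $G$, which does not affect stable runs. By Eq. (30), the integrand at any time origin $k\le n$ differs from its shadow ensemble value by at most $C\delta N\Lambda^2$. Choosing $\delta$ as an inverse power of $nN$ changes only the constant in the admissible time step. The bias due to heating is then smaller than any prescribed inverse power of $nN$.

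## 6 Concluding Comments

The stability on which equilibrium MD relies has been derived here from the form of the pair potential. The time step needs to decrease only logarithmically with the size of the system and the length of the run. For finite-range forces, the dependence on $N$ is optimal up to a power of $\ln\ln N$.

The scope of these results is limited in several ways.

* For the largest systems, the run must start from the shadow ensemble, whose weight is given explicitly by Eq. (10). We have not shown that a particular equilibration protocol produces this ensemble.
* The exponent $12/19$ agrees with the heuristic argument of Sec. 1.3, but its optimality has not been proved.
* The constants have not been evaluated, and exact arithmetic is assumed.
* Abrupt cutoffs and Coulomb forces, as in the silica model of [1], are not covered by Eq. (1).
* Stationarity excludes a drift of the Green-Kubo integrand, but it does not bound the difference between transport coefficients at finite $h$ and at $h=0$. The accuracy of such long-time statistics, discussed by Tupper [14], is not settled here.
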